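\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{Existence and uniqueness of the critical exponents of mean-field jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Using barriers and eigenvalue estimates, we prove that the scaling equations which define the critical exponents of jamming in full replica symmetry breaking theory have exactly one solution. Its exponents satisfy $\frac{4}{3}<\kappa<\frac{3}{2}$, $\frac{1}{3}<\gamma<\frac{1}{2}$ and $0<\theta<1$. We also show that this solution governs the small gaps and weak forces of every marginally stable solution of the Parisi equations at jamming whose Parisi function is regularly varying with negative index.
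\end{abstract}

\section{Introduction}
A packing of hard spheres is called \textit{jammed} if no small rearrangement allows it to be compressed further. Disordered jammed packings are described by three \textit{critical exponents}. The density of small gaps $h$ between spheres behaves like $h^{-\gamma}$, the density of weak contact forces $F$ behaves like $F^{\theta}$, and as jamming is approached, the mean square displacement of a sphere behaves like the pressure to the power $-\kappa$.

Charbonneau, Kurchan, Parisi, Urbani and Zamponi \cite{CKPUZ1,CKPUZ2} used full replica symmetry breaking to reduce the computation of these exponents, in the limit of infinite dimension, to a nonlinear eigenvalue problem on the real line. To state it, we write $\beta=\frac{2(\kappa-1)}{\kappa}$, so that $1<\kappa<2$ corresponds to $0<\beta<1$. A \textit{scaling solution} consists of numbers $\beta\in(0,1)$, $\gamma\in\mathbb{R}$ and $C^2$ functions $M,p:\mathbb{R}\to\mathbb{R}$ satisfying
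\begin{align}
M''+xM'-M+\beta M(1-M')&=0, & &\lim_{|x|\to\infty}(M(x)-x_+)=0,\label{profile}\\
p''-xp'+\beta(Mp)'&=\gamma p, & &p>0 \text{ and } p \text{ grows at most polynomially},\label{density}
\end{align}
where $x_+=\max\{x,0\}$, together with the \textit{marginal stability} condition
\begin{align}\label{marginal}
\int_{\mathbb{R}}p\,(M'')^2\,dx=\beta\int_{\mathbb{R}}p\,(M')^2(1-M')\,dx.
\end{align}
The same equations arise for the negative spherical perceptron \cite{FranzParisi,FPSUZ}; the functions in \cite{FPSUZ} are $\mathcal{M}(t)=-M(-t)$ and $p_0(t)=p(-t)$. Numerical integration produces a solution with
\begin{align*}
\kappa\approx 1.41574,\qquad \gamma\approx 0.41269,\qquad \theta\approx 0.42311.
\end{align*}
These values agree well with simulations even in low dimensions, once localised excitations are removed (see, for example, \cite{CCPZ}).

The numerical values satisfy $\gamma=\frac{1}{2+\theta}$, a relation which Wyart \cite{Wyart} had predicted on mechanical grounds. Parisi and Zamponi \cite{ParisiZamponi} recently derived this relation from the scaling equations. Their result concerns a solution which is taken as given. To our knowledge, it has not been proved that a scaling solution exists, nor that the equations select only one set of exponents. The aim of this paper is to settle both questions.
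\begin{thm}\label{maintheorem}
Up to multiplying $p$ by a positive constant, there is exactly one scaling solution. Its exponent $\kappa=\kappa_*$ lies in $(\frac{4}{3},\frac{3}{2})$. There are constants $c_\pm>0$ so that $p(x)\sim c_-|x|^{-\gamma}$ as $x\to-\infty$ and $p(x)\sim c_+x^{\theta}$ as $x\to\infty$, where
\begin{align}\label{exponents}
\gamma=\frac{2-\kappa_*}{\kappa_*}\in\left(\frac{1}{3},\frac{1}{2}\right),\qquad \theta=\frac{3\kappa_*-4}{2-\kappa_*}\in(0,1).
\end{align}
\end{thm}
The scaling equations are obtained in \cite{CKPUZ2,FPSUZ} by assuming that the Parisi function $y$ diverges like a power, and then making a matched asymptotic ansatz for the solutions of the Parisi equations. We show that a weak form of the first assumption already determines the profiles and the exponents. The terms in the following statement are defined in the next section.
\begin{thm}\label{universality}
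Consider a marginal solution of the Parisi equations at jamming for which $y$ is regularly varying at $0$ with index $-\frac{1}{\kappa}$, for some $\kappa\in[1,\infty)$. Then $\kappa=\kappa_*$, and the gap $h$ and force $F$ satisfy
\begin{align*}
\mathbb{P}(0<h\le\epsilon)=\epsilon^{1-\gamma+o(1)},\qquad \mathbb{P}(0<F\le\epsilon)=\epsilon^{1+\theta+o(1)}
\end{align*}
as $\epsilon\to0$, with $\gamma,\theta$ given by \eqref{exponents}. If $y$ is bounded above and below by positive multiples of a pure power, then these probabilities are bounded above and below by positive multiples of $\epsilon^{1-\gamma}$ and $\epsilon^{1+\theta}$.
\end{thm}
Theorem \ref{universality} is a statement about the Parisi equations; we do not prove that its hypotheses hold for any microscopic model.

For Theorem \ref{maintheorem}, we solve \eqref{profile} and \eqref{density} for every $\beta$, and use the identity of \cite{ParisiZamponi} to turn \eqref{marginal} into a fixed point equation for a principal eigenvalue. Testing the eigenfunction against $1$ and against $M$ gives a change of sign, and an explicit hyperbola which lies above $M$ shows that there is only one crossing. For Theorem \ref{universality}, we identify the same eigenvalue with the rate at which a diffusion escapes from bounded sets.

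\section{Preliminaries}
In this section, we describe the time-dependent equations behind \eqref{profile}--\eqref{marginal}, and collect their basic properties. The proof of Theorem \ref{maintheorem} does not depend on this material. Throughout the paper, primes denote derivatives in the space variable, $C$ is a constant which can change from line to line, and $u\asymp v$ means that $\frac{u}{v}$ is bounded above and below by positive constants.

\subsection{The Parisi equations at jamming}
We use the form that the equations take for the perceptron \cite{FPSUZ}. Let $q$ be the overlap, and put $\tau=1-q\in(0,\tau_0]$. At jamming,the rescaled \textit{Parisi function} $y(\tau)$ is positive, non-increasing and integrable, and tends to $\infty$ as $\tau\to0$. We assume that it is continuous, and set $\lambda(\tau)=\int_0^\tau y$. If $f$ solves the Parisi equation $\partial_\tau f=\frac{1}{2}(f''+y(f')^2)$, then $m(\tau,x)=\lambda(\tau)f'(\tau,-x)$ solves
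\begin{align}\label{parisi}
\partial_\tau m=\frac{1}{2}m''+\frac{y}{\lambda}m(1-m').
\end{align}
The hard constraint corresponds to $m(0,x)=x_+$. We consider classical solutions of \eqref{parisi} which are smooth and convex in $x$, and which satisfy
\begin{align}\label{admissible}
m\ge x_+,\qquad m(m-x)\le A\tau
\end{align}
for some constant $A$.
\begin{rmk}
Under the regular variation hypothesis of Theorem \ref{universality}, these conditions hold for the solution which is obtained by stiffening a quadratic penalty, i.e., by replacing $\lambda$ with $\lambda+\epsilon$ in \eqref{parisi} and sending $\epsilon$ to $0$. Indeed, the maximum principle preserves convexity and the inequalities $0\le m'\le1$ and $m\ge x_+$. Moreover, $\frac{1}{2}(x+\sqrt{x^2+4a(\tau)})$ is a supersolution when $a(\tau)=\frac{\lambda(\tau)}{4}\int_0^\tau\frac{1}{\lambda}$, and $a(\tau)=O(\tau)$ by Karamata's theorem \cite{BGT}.
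\end{rmk}
The second Parisi equation is the Fokker--Planck equation of the diffusion
\begin{align}\label{diffusion}
dX_q=-\frac{y(\tau)}{\lambda(\tau)}m(\tau,X_q)\,dq+dW_q,\qquad q\in[1-\tau_0,1),
\end{align}
where $W$ is a Brownian motion (compare \cite{AuffingerChen,ElAlaouiSellke}). We allow any initial distribution. On an interval of continuous replica symmetry breaking, the variational equation for $y$ gives
\begin{align}\label{marginalpde}
\mathbb{E}\left[m'(\tau,X_q)^2\right]=\frac{1}{\alpha},
\end{align}
where $\alpha>0$ is the number of constraints per variable. We call $(y,m,X)$ a \textit{marginal solution} if \eqref{parisi}--\eqref{marginalpde} hold for all $\tau\in(0,\tau_0]$.
\begin{prop}\label{martingales}
For a marginal solution, the processes $h_q=m(\tau,X_q)-X_q$ and $F_q=\frac{m(\tau,X_q)}{\lambda(\tau)}$ satisfy
\begin{align}\label{volatilities}
dh_q=(m'-1)\,dW_q,\qquad dF_q=\frac{m'}{\lambda}\,dW_q.
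\end{align}
As $q\to1$, they converge almost surely to finite non-negative limits $h$ and $F$ (the gap and the force), and $hF=0$.
\end{prop}
\begin{proof}
By It\^o's formula and \eqref{parisi}, the drift of $m(\tau,X_q)$ is $-\frac{y}{\lambda}m$, which gives \eqref{volatilities}. Both processes are non-negative by \eqref{admissible}, and non-negative local martingales converge. Finally, $\lambda\ge\tau y$, so $h_qF_q\le\frac{A\tau}{\lambda}\le\frac{A}{y}$, which tends to $0$.
\end{proof}

\subsection{Self-similar variables}
For a marginal solution, we put
\begin{align*}
s=\frac{1}{2}\log\frac{\tau_0}{\tau},\qquad Z_s=\frac{X_q}{\sqrt{\tau}},\qquad M_s(z)=\frac{m(\tau,z\sqrt{\tau})}{\sqrt{\tau}},\qquad U_s=M_s',\qquad \beta(s)=\frac{2\tau y(\tau)}{\lambda(\tau)}\in(0,2].
\end{align*}
Then $\lambda(\tau)=\lambda(\tau_0)\exp(-\int_0^s\beta)$. The diffusion $Z_s$ has generator $L_s=\partial_z^2+b_s\partial_z$, where $b_s=z-\beta(s)M_s$, and
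\begin{align}
\partial_sM_s+M_s''+zM_s'-M_s+\beta(s)M_s(1-M_s')&=0,\label{rescaledM}\\
(\partial_s+L_s)U_s+\beta(s)U_s(1-U_s)&=0.\label{rescaledU}
\end{align}
Thus \eqref{profile} is the stationary version of \eqref{rescaledM}. From \eqref{admissible} and convexity, we get $0\le U_s\le1$ and
\begin{align}\label{tails}
0\le M_s(z)-z_+\le\min\Big\{\sqrt{A},\frac{A}{|z|}\Big\},\qquad \left|U_s(z)-\mathbf{1}_{z>0}\right|\le\frac{4A}{z^2}.
\end{align}
The second estimate is found by comparing $U_s(z)$ with the slope of the chord between $z$ and $\frac{z}{2}$. Also, interior parabolic estimates for \eqref{rescaledU} on the interval $[s,s+1]$ show that $U_s'$ is bounded on each compact set, uniformly in $s$.
\begin{prop}\label{survival}
The quantity $\xi(s)=\mathbb{E}[U_s(Z_s)(1-U_s(Z_s))]$ is a positive constant multiple of $\lambda(\tau)$. For each $R>0$, there is a $C_R$ so that $\mathbb{P}(|Z_s|\le R)\le C_R\,\xi(s)$ for all $s\ge0$.
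\end{prop}
\begin{proof}
By \eqref{marginalpde}, we have $\xi(s)=\mathbb{E}[U_s(Z_s)]-\frac{1}{\alpha}$. Since $U_s$ is bounded, It\^o's formula and \eqref{rescaledU} give $\frac{d\xi}{ds}=-\beta(s)\xi$, so $\xi$ is a constant multiple of $\lambda$.

By \eqref{tails} and the local bound on $U_s'$, there is an interval $I_s$, of fixed length and lying in a fixed compact set, on which $\frac{1}{4}\le U_s\le\frac{3}{4}$. The drift $b_s$ is bounded on compact sets, uniformly in $s$. Girsanov's theorem therefore gives a $c_R>0$ so that $\mathbb{P}(Z_{s+1}\in I_{s+1}\mid Z_s=z)\ge c_R$ whenever $|z|\le R$. Consequently, $\xi(s)\ge\xi(s+1)\ge\frac{3}{16}c_R\,\mathbb{P}(|Z_s|\le R)$. Taking $R$ large also shows that $\xi>0$.
\end{proof}

\section{The boundary value problems}
We now fix $\beta\in[0,1)$, and solve \eqref{profile} and \eqref{density} without imposing \eqref{marginal}. For a solution $M$ of \eqref{profile}, we write
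\begin{align*}
U=M',\qquad b=x-\beta M,\qquad \rho(x)=\exp\int_0^xb,\qquad Lw=w''+bw'=\frac{(\rho w')'}{\rho},\qquad L^*w=w''-(bw)'.
\end{align*}
Equation \eqref{profile} and its derivative then give
\begin{align}\label{threeidentities}
LM=(1-\beta)M,\qquad L(M-x)=M-x,\qquad LU=-\beta U(1-U).
\end{align}
We say that a function has \textit{Gaussian decay} if it is $O(e^{-\delta x^2})$ for some $\delta>0$.
\begin{prop}\label{profileexists}
For each $\beta\in[0,1)$, problem \eqref{profile} has exactly one solution. It has the following properties:
\begin{itemize}
\item $M>x_+$, $0<U<1$ and $U'>0$;
\item the functions $M-x_+$, $U-\mathbf{1}_{x>0}$, $U'$ and $U''$ have Gaussian decay;
\item for each $A\ge\frac{1}{2(2-\beta)}$, we have
\begin{align}\label{hyperbola}
M\le\frac{x+\sqrt{x^2+4A}}{2},\qquad M(1-U)\le2\sqrt{AU(1-U)}.
\end{align}
\end{itemize}
\end{prop}
\begin{proof}
Put $S=\sqrt{x^2+4A}$ and $H=\frac{x+S}{2}$, so that $H(H-x)=A$. We compute
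\begin{align*}
H''=\frac{2A}{S^3},\qquad H-xH'=\frac{2A}{S},\qquad H(1-H')=\frac{A}{S}.
\end{align*}
Substituting $H$ into the left side of \eqref{profile} gives $\frac{A}{S}(\frac{2}{S^2}-2+\beta)$. This is non-positive if $A\ge\frac{1}{2(2-\beta)}$, so $H$ is an upper solution. For a lower solution, take $G(x)=\mathbb{E}[(x+N)_+]$, where $N$ is a standard normal variable; we have $G''+xG'-G=0$ and $G(1-G')>0$. The difference $w=H-G$ vanishes at $\pm\infty$ and satisfies $w''+xw'-w\le0$, so it has no negative minimum, and $G\le H$.

The equation is affine in $M'$, so it satisfies Nagumo's growth condition. The theorem on ordered lower and upper solutions \cite{DeCosterHabets} therefore provides a solution between $G$ and $H$ on every compact interval. The mean value theorem and Gr\"onwall's inequality bound the derivatives of these solutions locally. A subsequence thus converges to a solution on $\mathbb{R}$ with $G\le M\le H$, and this solution has the required limits.

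Next, let $M$ be any solution of \eqref{profile}. The first two equations of \eqref{threeidentities} show that neither $M$ nor $M-x$ has a negative minimum. A minimum equal to zero would force the function to vanish identically, so $M>x_+$. The same equations then show that $\rho U$ is strictly increasing and $\rho(1-U)$ is strictly decreasing. If $U(x_0)\le0$, then $M\ge M(x_0)>0$ on $(-\infty,x_0]$, which contradicts the limit at $-\infty$. Similarly, $U(x_0)\ge1$ contradicts the limit at $\infty$. Thus $0<U<1$.

It follows that $U\le\frac{1}{\rho}$ for $x\le0$, and $1-U\le\frac{1}{\rho}$ for $x\ge0$. Since $b-(x-\beta x_+)$ is bounded, $\frac{1}{\rho}$ has Gaussian decay. The second point now follows by integration and from \eqref{threeidentities}. The third equation of \eqref{threeidentities} shows that $\rho U'$ is non-increasing. If $U'(x_0)\le0$, we would have $U\le U(x_0)<1$ on $[x_0,\infty)$, which is impossible, so $U'>0$.

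For uniqueness, suppose that $M_1,M_2$ solve \eqref{profile} with parameters $\beta_1,\beta_2$. Then $D=M_2-M_1$ vanishes at $\pm\infty$, and
\begin{align}\label{difference}
D''+(x-\beta_2M_2)D'-(1-\beta_2+\beta_2U_1)D=-(\beta_2-\beta_1)M_1(1-U_1).
\end{align}
If $\beta_1=\beta_2$, the maximum principle gives $D=0$.

Finally, $M$ is convex, so its tangent line at $x$ lies below $H$. The graph of $H$ consists of the points $(t-\frac{A}{t},t)$ with $t>0$. Since $x<M$, we obtain
\begin{align*}
M(1-U)\le M-xU\le\inf_{t>0}\Big(t-U\Big(t-\frac{A}{t}\Big)\Big)=2\sqrt{AU(1-U)},
\end{align*}
as required.
\end{proof}
We turn to \eqref{density}. With $\mu=1-\gamma$ and $p=\rho\varphi=\sqrt{\rho}\,\psi$, the differential equation can be written in the three equivalent forms
\begin{align}\label{threeforms}
-L^*p=\mu p,\qquad -L\varphi=\mu\varphi,\qquad -\psi''+\Big(\frac{b^2}{4}+\frac{b'}{2}\Big)\psi=\mu\psi.
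\end{align}
The potential in the last equation is positive and tends to $\infty$. The corresponding operator on $L^2(\mathbb{R})$ therefore has eigenvalues $\mu_0<\mu_1<\cdots$ and an orthonormal basis of eigenfunctions $\psi_j$, with $\psi_0>0$ \cite{ReedSimon}. We put $\varphi_j=\frac{\psi_j}{\sqrt{\rho}}$, and write $\mu(\beta)$ for $\mu_0$, so that
\begin{align}\label{rayleigh}
\mu(\beta)=\min_{\|\psi\|_{L^2}=1}\int_{\mathbb{R}}\Big(\psi'-\frac{b\psi}{2}\Big)^2dx,
\end{align}
where the minimum is taken over functions with $\psi',x\psi\in L^2$.
\begin{prop}\label{densityexists}
Problem \eqref{density} has a solution if and only if $\gamma=1-\mu(\beta)$, in which case the solutions are the positive multiples of $p=\rho\varphi_0$. Furthermore:
\begin{itemize}
\item there are $c_\pm>0$ so that $p\sim c_-|x|^{\mu(\beta)-1}$ as $x\to-\infty$, and $p\sim c_+x^{\frac{\mu(\beta)}{1-\beta}-1}$ as $x\to\infty$;
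\item each $\varphi_j$ has Gaussian decay, as do its first two derivatives;
\item $p'\ge0$, and $p'$ grows at most polynomially.
\end{itemize}
\end{prop}
\begin{proof}
Take $a=1$ near $-\infty$, and $a=1-\beta$ near $\infty$. By Proposition \ref{profileexists}, the potential in \eqref{threeforms} differs from $\frac{a^2x^2}{4}+\frac{a}{2}$ by a term with Gaussian decay, and $\rho$ is asymptotic to a positive multiple of $e^{ax^2/2}$. We apply the Liouville--Green approximation (Chapter 6 of \cite{Olver}). At each end, there is a solution with
\begin{align*}
\psi\sim|x|^{\frac{\mu}{a}-1}e^{-ax^2/4},\qquad \frac{\psi'}{\psi}\sim-\frac{ax}{2},
\end{align*}
and every independent solution grows like a power of $|x|$ times $e^{ax^2/4}$. Thus $p$ grows at most polynomially precisely when $\psi$ is an $L^2$ eigenfunction. A positive eigenfunction cannot be orthogonal to $\psi_0$, so it is a multiple of $\psi_0$. These observations prove everything except $p'\ge0$.

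For this last claim, note that
\begin{align*}
\Big(\frac{p'}{\rho}\Big)'=(b'-\mu(\beta))\frac{p}{\rho}.
\end{align*}
Since $b'=1-\beta U$ is non-increasing, the right side can only change sign from positive to negative. The function $\frac{p'}{\rho}$ vanishes at $\pm\infty$, so it is non-negative.
\end{proof}

\section{Scaling solutions}
By Propositions \ref{profileexists} and \ref{densityexists}, a scaling solution is determined by its value of $\beta$, up to the normalisation of $p$. In this section, we prove Theorem \ref{maintheorem} by showing that \eqref{marginal} holds for exactly one value. The decay estimates of the previous section justify all of our integrations by parts.

\subsection{Marginal stability as a fixed point equation}
The first step is essentially the computation of Parisi and Zamponi \cite{ParisiZamponi}, who also use the bounds $0\le U\le1$. We include the short argument in our notation.
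\begin{prop}\label{fixedpoint}
Condition \eqref{marginal} holds if and only if $\mu(\beta)=\beta$.
\end{prop}
\begin{proof}
The third equation of \eqref{threeidentities} gives
\begin{align*}
L\big(U(1-U)\big)=-\beta U(1-U)-2\big((U')^2-\beta U^2(1-U)\big).
\end{align*}
Integrating against $p$ and using \eqref{threeforms}, we find that
\begin{align*}
2\int_{\mathbb{R}}p\big((U')^2-\beta U^2(1-U)\big)\,dx=(\mu(\beta)-\beta)\int_{\mathbb{R}}p\,U(1-U)\,dx.
\end{align*}
The integral on the right is positive.
\end{proof}

\subsection{A change of sign}
Our next step is to locate the possible fixed points.
\begin{prop}\label{bounds}
We have $\mu(0)=1$, and for each $\beta\in(0,1)$,
\begin{align*}
1-\beta<\mu(\beta)<1,\qquad \mu(\beta)<\max\{\beta,2(1-\beta)\}.
\end{align*}
In particular, $\mu(\beta)>\beta$ if $\beta\le\frac{1}{2}$, and $\mu(\beta)<\beta$ if $\beta\ge\frac{2}{3}$.
\end{prop}
\begin{proof}
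We use the identity $\mu(\beta)\int\varphi_0w=\int\varphi_0(-L^*w)$ for two choices of $w$. For $w=1$, we have $-L^*w=1-\beta U$, which gives $\mu(0)=1$ and the first pair of inequalities. For $w=M$, we use $M''=(1-\beta)M-bU$ to obtain
\begin{align*}
-L^*M=-M''+bU+(1-\beta U)M=2bU+\beta(1-U)M.
\end{align*}
Since $x<M$, we have $b<(1-\beta)M$, so
\begin{align*}
-L^*M<\big(2(1-\beta)U+\beta(1-U)\big)M\le\max\{\beta,2(1-\beta)\}M.
\end{align*}
This gives the last inequality.
\end{proof}

\subsection{Uniqueness of the crossing}
It remains to study $\mu$ on $[\frac{1}{2},\frac{2}{3}]$. The drift $b$ depends on $\beta$ both explicitly and through $M$. The explicit dependence lowers the eigenvalue, and we control the remaining dependence with \eqref{hyperbola}.
\begin{prop}\label{monotone}
The function $\mu(\beta)-\beta$ is Lipschitz continuous and strictly decreasing on $[\frac{1}{2},\frac{2}{3}]$.
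\end{prop}
\begin{proof}
Take $\frac{1}{2}\le\beta_1<\beta_2\le\frac{2}{3}$, put $\delta=\beta_2-\beta_1$, and let $M_i,U_i,b_i$ be the corresponding functions. On this interval, we can use $A=\frac{3}{8}$ in \eqref{hyperbola}. We then have
\begin{align*}
0<M_1(1-U_1)\le2\sqrt{AU_1},\qquad 1-\beta_2+\beta_2U_1\ge2\sqrt{\beta_2(1-\beta_2)U_1}.
\end{align*}
The maximum principle for \eqref{difference} shows that $D=M_2-M_1$ satisfies
\begin{align}\label{Dbound}
0\le\beta_2D\le\delta\sqrt{\frac{A\beta_2}{1-\beta_2}}\le\frac{\sqrt{3}}{2}\delta.
\end{align}
In particular, the function $E=b_1-b_2=\delta M_1+\beta_2D$ satisfies $|E|\le C\delta(1+|x|)$.

For every $\beta$ in our interval, we have $|b|\ge\frac{|x|}{3}-1$ and $\int b^2\psi_0^2\le4\mu(\beta)\le4$, so $\|x\psi_0\|_{L^2}$ is uniformly bounded. By using each of the two ground states as a test function in \eqref{rayleigh} for the other parameter, we get $|\sqrt{\mu(\beta_2)}-\sqrt{\mu(\beta_1)}|\le C\delta$. This proves Lipschitz continuity.

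Now let $\rho,\psi_0,\varphi_0$ and $p=\rho\varphi_0$ be the functions belonging to $\beta_1$. Then $\psi_0'-\frac{b_1\psi_0}{2}=\sqrt{\rho}\,\varphi_0'$, so \eqref{rayleigh} gives
\begin{align*}
\mu(\beta_2)\le\int_{\mathbb{R}}\rho\Big(\varphi_0'+\frac{E\varphi_0}{2}\Big)^2dx
=\mu(\beta_1)+\delta\int_{\mathbb{R}}M_1p\,\varphi_0'\,dx+\int_{\mathbb{R}}\beta_2D\rho\,\varphi_0\varphi_0'\,dx+O(\delta^2).
\end{align*}
The first integral on the right equals $-\int(M_1p)'\varphi_0$. This is negative, because $M_1$ is positive and increasing, and $p$ is positive and non-decreasing. By \eqref{Dbound} and the Cauchy--Schwarz inequality, the second integral is at most
\begin{align*}
\frac{\sqrt{3}}{2}\delta\Big(\int_{\mathbb{R}}\rho\varphi_0^2\Big)^{\frac{1}{2}}\Big(\int_{\mathbb{R}}\rho(\varphi_0')^2\Big)^{\frac{1}{2}}=\frac{\sqrt{3}}{2}\delta\sqrt{\mu(\beta_1)}\le\frac{\sqrt{3}}{2}\delta.
\end{align*}
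Thus $\frac{d\mu}{d\beta}\le\frac{\sqrt{3}}{2}<1$ almost everywhere, and the result follows.
\end{proof}
\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Propositions \ref{bounds} and \ref{monotone}, the equation $\mu(\beta)=\beta$ has exactly one solution $\beta_*$ in $[0,1)$, and $\frac{1}{2}<\beta_*<\frac{2}{3}$. Propositions \ref{profileexists}, \ref{densityexists} and \ref{fixedpoint} then give existence and uniqueness of the scaling solution, with
\begin{align*}
\kappa_*=\frac{2}{2-\beta_*},\qquad \gamma=1-\beta_*,\qquad \theta=\frac{\beta_*}{1-\beta_*}-1.
\end{align*}
Eliminating $\beta_*$ gives \eqref{exponents}.
\end{proof}

\section{Small gaps and weak forces}
We now return to the marginal solutions of Section 2. If $y$ is regularly varying with index $-\frac{1}{\kappa}$, then Karamata's theorem \cite{BGT} states that $\frac{\tau y(\tau)}{\lambda(\tau)}\to1-\frac{1}{\kappa}$ as $\tau\to0$. Under the hypotheses of Theorem \ref{universality}, we therefore have
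\begin{align}\label{betalimit}
\lim_{s\to\infty}\beta(s)=\beta_\infty=\frac{2(\kappa-1)}{\kappa}\in[0,2).
\end{align}
The following theorem shows that this forces convergence to the scaling solution.
\begin{thm}\label{convergence}
Suppose that a marginal solution satisfies \eqref{betalimit}. Let $M,p$ be the scaling solution, normalised so that $\int p\,U(1-U)=1$. Then:
\begin{enumerate}
\item $\beta_\infty=\beta_*$;
\item $M_s-M$ converges uniformly to $0$ as $s\to\infty$;
\item $\frac{\mathbb{P}(Z_s\in I)}{\xi(s)}$ converges to $\int_Ip$ for every bounded interval $I$;
\item $\mathbb{E}[(1+Z_s^2)^{-1}]\le C\xi(s)$ for all $s\ge0$.
\end{enumerate}
\end{thm}
We prove this theorem in Section 6, after explaining how it determines the distributions of $h$ and $F$.
\begin{proof}[Proof of Theorem \ref{universality}]
Point 1 of Theorem \ref{convergence} gives $\kappa=\kappa_*$. Fix a large $s$ with corresponding $\tau$, and consider the rescaled gap and force
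\begin{align*}
\hat h=\frac{h}{\sqrt{\tau}},\qquad \hat F=\frac{\lambda(\tau)F}{\sqrt{\tau}}.
\end{align*}
By \eqref{volatilities}, their conditional variances given $Z_s=z$ are at most
\begin{align*}
1\qquad\text{and}\qquad\frac{\lambda(\tau)^2}{\tau}\int_0^\tau\frac{1}{\lambda^2}=2\int_s^\infty\exp\Big(-2\int_s^t(1-\beta)\Big)dt,
\end{align*}
respectively. The second quantity is bounded because $\beta_*<1$. The conditional means are $M_s(z)-z$ and $M_s(z)$, which by \eqref{tails} lie within $\sqrt{A}$ of $(-z)_+$ and $z_+$.

Since $hF=0$, each of the events $\{0<\hat h\le1\}$ and $\{0<\hat F\le1\}$ forces both $\hat h\le1$ and $\hat F\le1$. One of the two conditional means is at least $|z|$, so Chebyshev's inequality bounds the conditional probability of either event by $\frac{C}{1+z^2}$. By point 4 of Theorem \ref{convergence}, both events have probability at most $C\xi(s)$.

For the lower bounds, choose a large $R$ independently of $s$. Chebyshev's inequality shows that $0<\hat h\le2R$ with conditional probability at least $\frac{1}{2}$ if $z\in[-R-1,-R]$. Likewise, $0<\hat F\le2R$ with conditional probability at least $\frac{1}{2}$ if $z\in[R,R+1]$. By point 3, these events have probability at least $\frac{\xi(s)}{C}$. Both $\sqrt{\tau}$ and $\frac{\sqrt{\tau}}{\lambda(\tau)}$ eventually decrease at a definite exponential rate in $s$, so we can remove the factor $2R$ by increasing $s$ by a fixed amount. This changes $\xi$ by a bounded factor.

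Since $\xi$ is a positive multiple of $\lambda$, we have shown that
\begin{align*}
\mathbb{P}\big(0<h\le\sqrt{\tau}\big)\asymp\mathbb{P}\Big(0<F\le\frac{\sqrt{\tau}}{\lambda(\tau)}\Big)\asymp\lambda(\tau)
\end{align*}
for small $\tau$. Now $\lambda(\tau)=\tau^{\frac{\beta_*}{2}+o(1)}$, and $\lambda(\tau)\asymp\tau^{\frac{\beta_*}{2}}$ if $y$ is comparable to a pure power. The theorem follows because $\beta_*=1-\gamma$ and $\frac{\beta_*}{1-\beta_*}=1+\theta$.
\end{proof}

\section{Long-time behaviour of the diffusion}
In this section, we prove Theorem \ref{convergence} through five lemmas, all of which concern a marginal solution satisfying \eqref{betalimit}. The first three show that $\beta_\infty<\frac{2}{3}$. This inequality allows us to control the tails of $Z_s$, after which we can expand in eigenfunctions.
\begin{lem}\label{notlarge}
We have $\beta_\infty\le1$.
\end{lem}
\begin{proof}
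Suppose that $\beta_\infty>1$. Then $\frac{\lambda(\tau)}{\sqrt{\tau}}\to0$. Since $F_q$ has a finite limit, $M_s(Z_s)=\frac{\lambda(\tau)}{\sqrt{\tau}}F_q$ tends to $0$ almost surely, and in particular $\limsup Z_s\le0$. Fix $R>1$ and $\delta\in(0,1)$. If $z<-R$, then $U_s(z)\le\frac{4A}{R^2}$ by \eqref{tails}. If $|z|\le R$, then the inequality $M_s(z-\delta)\ge0$ and the local bound on $U_s'$ give
\begin{align*}
U_s(z)\le\frac{M_s(z)}{\delta}+C_R\delta.
\end{align*}
Sending $s\to\infty$, then $\delta\to0$, and then $R\to\infty$, we find that $U_s(Z_s)\to0$ almost surely. By bounded convergence, this contradicts \eqref{marginalpde}.
\end{proof}
If $\beta_\infty<1$, we use $M,U,b,L,\rho,\varphi_j,\psi_j,\mu_j$ to denote the objects from Section 3 with $\beta=\beta_\infty$.
\begin{lem}\label{profileconverges}
If $\beta_\infty<1$, then $M_s-M\to0$ uniformly, $U_s\to U$ locally uniformly, and $\sup_z\frac{|b_s(z)-b(z)|}{1+|z|}\to0$.
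\end{lem}
\begin{proof}
By \eqref{tails}, the difference $D=M_s-M$ is bounded, and tends to $0$ as $|z|\to\infty$, uniformly in $s$. Subtracting \eqref{profile} from \eqref{rescaledM} gives
\begin{align*}
(\partial_s+L_s)D-\big(1-\beta(s)+\beta(s)U\big)D=-(\beta(s)-\beta_\infty)M(1-U).
\end{align*}
For large $s$, the coefficient in parentheses on the left is at least $\delta=\frac{1-\beta_\infty}{2}$, and $M(1-U)$ is bounded by \eqref{hyperbola}. The maximum principle, applied backwards from a time $T>s$, gives
\begin{align*}
\sup_z|D(s,z)|\le Ce^{-\delta(T-s)}+C\sup_{t\ge s}|\beta(t)-\beta_\infty|.
\end{align*}
Sending $T\to\infty$ proves the first claim. The second follows from convexity, and the third from the definitions of $b_s$ and $b$.
\end{proof}
\begin{lem}\label{twothirds}
We have $\beta_\infty<\frac{2}{3}$.
\end{lem}
\begin{proof}
Let $J$ be a bounded open interval, and let $\hat b$ be a smooth function on $\mathbb{R}$. Let $w>0$ be the principal Dirichlet eigenfunction on $J$, so that $w''+\hat bw'=-\nu w$. Suppose that $|b_s-\hat b|\le\eta$ on $J$ for all $s\ge s_0$, where $s_0>0$. For $a>1$ and $r=\frac{w'}{w}$, we compute
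\begin{align*}
L_sw^a=a\big(-\nu+(a-1)r^2+(b_s-\hat b)r\big)w^a\ge-Kw^a,\qquad K=a\Big(\nu+\frac{\eta^2}{4(a-1)}\Big).
\end{align*}
The event $Z_{s_0}\in J$ has positive probability. On this event, $e^{Ks}w^a(Z_s)$ is a submartingale when it is stopped at the first exit from $J$ after $s_0$. Since $w$ vanishes on $\partial J$, we obtain $\mathbb{P}(Z_s\in J)\ge\frac{1}{C}e^{-Ks}$. Comparing with Proposition \ref{survival} gives
\begin{align}\label{dirichletbound}
\beta_\infty\le a\Big(\nu+\frac{\eta^2}{4(a-1)}\Big).
\end{align}

If $\beta_\infty=1$, take $J=(R,2R)$, $\hat b=0$ and $a=2$. Then $\nu=\frac{\pi^2}{R^2}$. Since $b_s=(1-\beta(s))z-\beta(s)(M_s-z)$, estimate \eqref{tails} allows us to take $\eta=\frac{3A}{R}$. This contradicts \eqref{dirichletbound} for large $R$, so $\beta_\infty<1$ by Lemma \ref{notlarge}.

Now take $J=(-R,R)$ and $\hat b=b$. By Lemma \ref{profileconverges}, any $\eta>0$ is allowed. Compactly supported functions are dense in the form domain of \eqref{rayleigh}, so $\nu\to\mu(\beta_\infty)$ as $R\to\infty$. Sending $\eta\to0$, $a\to1$ and $R\to\infty$ in \eqref{dirichletbound} gives $\beta_\infty\le\mu(\beta_\infty)$. The result then follows from Proposition \ref{bounds}.
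\end{proof}
The next lemma implies point 4 of Theorem \ref{convergence}.
\begin{lem}\label{moment}
There is a $\sigma\in(0,1)$ so that the function $V(z)=(1+z^2)^{-\sigma}$ satisfies $\mathbb{E}[V(Z_s)]\le C\xi(s)$ for all $s\ge0$.
\end{lem}
\begin{proof}
By Lemma \ref{twothirds}, we can choose $\sigma<1$ and $\nu_1,\nu_2$ so that $\beta_\infty<\nu_1<\nu_2<2\sigma(1-\beta_\infty)$. Estimate \eqref{tails} gives $zb_s\ge(1-\beta(s))z^2-2A$, so
\begin{align*}
L_sV\le\frac{C-2\sigma(1-\beta(s))z^2}{1+z^2}V.
\end{align*}
There are therefore $R$ and $s_0$ so that $\beta(s)\le\nu_1$ and $L_sV\le-\nu_2V+C\mathbf{1}_{|z|\le R}$ for all $s\ge s_0$. It\^o's formula and Proposition \ref{survival} then give
\begin{align*}
\mathbb{E}[V(Z_s)]\le e^{-\nu_2(s-s_0)}+C\int_{s_0}^se^{-\nu_2(s-t)}\xi(t)\,dt.
\end{align*}
Since $0<\xi(t)\le e^{\nu_1(s-t)}\xi(s)$ for $s_0\le t\le s$, the right side is at most $C\xi(s)$. The estimate on $[0,s_0]$ is clear.
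\end{proof}
We finish by identifying the limiting distribution.
\begin{lem}
Points 1, 2 and 3 of Theorem \ref{convergence} hold.
\end{lem}
\begin{proof}
Let $\omega_s$ be the distribution of $Z_s$ divided by $\xi(s)$. By Lemma \ref{moment}, we have $\int V\,d\omega_s\le C$. Every sequence of times tending to $\infty$ thus has a subsequence along which $\omega_s$ converges vaguely to a measure $\omega$ with $\int V\,d\omega\le C$. Along this subsequence, the integrals of continuous functions which are $o(V)$ at infinity also converge. We have $\int U_s(1-U_s)\,d\omega_s=1$, and the integrands are bounded by $\frac{C}{1+z^2}$. Since $\sigma<1$, Lemma \ref{profileconverges} gives
\begin{align}\label{normalisation}
\int_{\mathbb{R}}U(1-U)\,d\omega=1.
\end{align}

Put $u_j(s)=\int\varphi_j\,d\omega_s$. The Gaussian decay in Proposition \ref{densityexists} shows that $|\varphi_j|+(1+|z|)|\varphi_j'|\le C_jV$, so $u_j$ is bounded. It\^o's formula and Lemma \ref{profileconverges} give
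\begin{align*}
\frac{du_j}{ds}=(\beta(s)-\mu_j)u_j+\int_{\mathbb{R}}(b_s-b)\varphi_j'\,d\omega_s=(\beta_\infty-\mu_j)u_j+o(1).
\end{align*}
If $\mu_j\neq\beta_\infty$, then a bounded solution of this equation tends to $0$, so $\int\varphi_j\,d\omega=0$. However, $\varphi_0>0$, and $\omega\neq0$ by \eqref{normalisation}. We conclude that $\mu(\beta_\infty)=\beta_\infty$, so $\beta_\infty=\beta_*$. This proves point 1, and point 2 follows from Lemma \ref{profileconverges}.

We also know that $\int\varphi_j\,d\omega=0$ for all $j\ge1$. With $c=\int\varphi_0\,d\omega$, the finite signed measure $\rho^{-1/2}\omega-c\psi_0\,dz$ therefore annihilates every $\psi_j$. The eigenfunction expansion of a smooth compactly supported function converges in the form norm of \eqref{rayleigh}, hence in $H^1(\mathbb{R})$, and hence uniformly. Our signed measure thus vanishes, so $\omega=c\rho\varphi_0\,dz$, and \eqref{normalisation} gives $\omega=p\,dz$. This limit has no atoms and does not depend on the subsequence, so point 3 follows.
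\end{proof}

\end{document}
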